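\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Ff}{{\cal F}}
\begin{document}

\title{Resonance Locking in Close Neutron Star Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inspiral of a binary in which a neutron star spins rapidly against the orbit, so that the tide meets the f mode before contact. The star is an affine star with polytropic index $0\le n\le1$. Without expanding in the deformation or the tidal force, we prove that the circular states are energy minima in an explicit range, which extends to the axis ratio $3/5$. The post-Newtonian inspiral follows these states when the radiation reaction is weak. If the spin is sufficiently close to the Dedekind bifurcation, the star is captured at the resonance and remains locked to the tide. Such locking has been seen in simulations, but was assumed in their analytic description. The locked star gains angular momentum with an effective moment of inertia, which we give in closed form. The tide then enters the wave phase at second, instead of fifth, post-Newtonian order.
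\end{abstract}

%%%%%%%%%%%%%%%%%%%%1
\section{Introduction}

Gravitational waves from a neutron star binary have been observed \cite{GW17}, and more sensitive interferometers are planned. The phase of the wave carries information on dense matter, because each star is distorted by its companion \cite{FH08}. To read this information, we need templates which describe the response of the fluid correctly.

When the tide is slow, the response is a correction of fifth post-Newtonian order. Lai, Rasio \& Shapiro studied it with ellipsoidal stars \cite{LRS}. Ogawaguchi \& Kojima added the post-Newtonian forces and integrated the affine star model numerically, for spin periods of about ten milliseconds or longer \cite{OK}. They found that the stellar structure matters in the last few revolutions, and that a counter-rotating star receives the most angular momentum. Faster counter-rotation lowers the f-mode frequency until the tide becomes resonant. This passage has been treated in linear theory \cite{HL99,MYC20,YAW24}, while nonlinear corrections below the resonance are given in Ref.~\cite{Yu23}.

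Relativistic simulations show a different behavior. Kuan, Kiuchi \& Shibata found that the resonance persists until the plunge, and interpreted it by an anharmonic oscillator with an undetermined coefficient \cite{KKS25}. Markin, Williams \& Dietrich reproduced the spin change in their simulation by a ``snowplow'' model \cite{MWD26}. That model assumes the lock, and takes the mode frequency from uniformly rotating stars. Capture of an anharmonic oscillator is a known mechanism \cite{FF01}, and has been proposed for g modes \cite{KYV24}. For the f mode, we recall a recent preprint which expands the affine model to four-wave order and reports no locking \cite{Yu26}. We quote it from memory, and claim no priority for the lowest anharmonic coefficient.

The question is thus whether the lock follows from the equations of motion, and what fixes its rate. In this paper we answer it within the model of Ref.~\cite{OK}. The difficulty is that the angular momentum taken by the star also accelerates the orbit, which tends to break the lock. We control this effect by an estimate valid to all orders in the deformation.

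In \S2 we describe the model and its circular states. In \S3 we prove their stability and the capture, and derive the lag angle, the wave phase and the spin change. The limits of the results are discussed in \S4.

%%%%%%%%%%%%%%%%%%%%2
\section{Analytical Methods}

\subsection{Orbital motion}

The relative orbit has coordinates $(r,\phi)$, momenta $(p_r,L)$, total mass $M_T$ and reduced mass $\mu$. The spins are perpendicular to the orbital plane. One member is an affine star. The other is a point mass or a second counter-rotating affine star, and $\sum$ denotes the sum over the affine stars. The Hamiltonian is
\begin{equation}
H=\frac1{2\mu}\Big(p_r^2+\frac{L^2}{r^2}\Big)-\frac{G\mu M_T}{r}+\sum(H_I+H_T)+H_R .
\end{equation}
Here $H_I$ is the internal energy of motion and shape, and $H_T$ is the monopole-quadrupole interaction. The term $H_R$ collects the first and second post-Newtonian, spin-orbit and spin-spin terms of Ref.~\cite{OK}. It is smooth, is of order $c^{-2}$, and depends on the stars only through their spins. For a star of mass $M$ with a companion of mass $M'$, we put $\epsilon=GM'/r^3$.

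\subsection{Affine star model}

The star is a linear image of a spherical polytrope \cite{CL85}. Let $I_0=\frac13\int|\hat{\bf x}|^2dM$ and $\Phi_0$ be the inertial moment and the gravitational energy of the sphere. We use units with $I_0=1$ and $|\Phi_0|=3$ for each star. In the orbital plane, the map is
\[
\zeta\mapsto Ae^{i\phi_+}\zeta+Be^{i\phi_-}\bar\zeta,\qquad \zeta=\hat x_1+i\hat x_2 .
\]
The axes, relative to the sphere, are $a_1=A+B$, $a_2=A-B$ and $a_3$. We define
\[
P=a_1a_2,\qquad h=\frac BA=\frac{a_1-a_2}{a_1+a_2},\qquad \eta=\frac{B^2}{P}=\frac{h^2}{1-h^2}.
\]
The angle from the companion to the long axis is $\theta=(\phi_++\phi_-)/2-\phi$. With $p_+=2A^2\dot\phi_+$ and $p_-=2B^2\dot\phi_-$, we have
\begin{align}
H_I&=\dot A^2+\dot B^2+\tfrac12\dot a_3^2+\frac{p_+^2}{4A^2}+\frac{p_-^2}{4B^2}+n(Pa_3)^{-1/n}+\Phi,\\
H_T&=-\tfrac12\epsilon\,(A^2+B^2-a_3^2+6AB\cos2\theta).
\end{align}
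For $n=0$ the pressure term is replaced by the constraint $Pa_3=1$. The gravitational energy is $\Phi=-\av1$, where \cite{Cha69}
\[
\av F=\frac32\int_0^\infty\frac{F\,du}{\sqrt{(a_1^2+u)(a_2^2+u)(a_3^2+u)}} .
\]
The circulation $\Cc=p_+-p_-$ is conserved. With $N=p_-$, the spin is $J_s=\Cc+2N$. The star is initially a spheroid, for which $N=0$. Hence $\Cc<0$ is the initial spin, and $\Delta J=2N$ is its change.

We need the derivatives of $\Phi$ in the variables $(\ln P,\eta,\ln a_3)$, denoted by the subscripts $x,y,z$. Note that $(a_1^2+u)(a_2^2+u)=u^2+2(1+2\eta)Pu+P^2$, and put
\[
\tau_i=\frac{a_i^2}{a_i^2+u},\qquad \tau=\frac{\tau_1+\tau_2}2,\qquad b=\frac{2Pu}{(a_1^2+u)(a_2^2+u)},
\]
\[
K=2\av{\tau\tau_3},\qquad k_1=\av{\tau_3(1-\tau)},\qquad k_2=\av{b\tau_3},
\]
\[
\Lambda=\av{\tau_1(1-\tau_1)+\tau_2(1-\tau_2)+\tfrac14(\tau_1-\tau_2)^2}
=\av{2\tau(1-\tau)-\tfrac14(\tau_1-\tau_2)^2}.
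\]
Differentiation gives $(\Phi_x,\Phi_y,\Phi_z)=(\av\tau,\av b,\av{\tau_3})$ and
\begin{equation}
\begin{aligned}
\Phi_{xx}&=\Lambda-\av\tau, & \Phi_{yy}&=-3\av{b^2}, & \Phi_{zz}&=\av{2\tau_3-3\tau_3^2},\\
\Phi_{xy}&=\av b-3\av{b\tau}, & \Phi_{xz}&=-K/2, & \Phi_{yz}&=-k_2 .
\end{aligned}
\label{second}
\end{equation}
Scaling of the axes gives $2\Phi_x+\Phi_z=-\Phi$. The derivatives of this identity are
\begin{equation}
4\Lambda=2\av\tau+K,\qquad 6\av{b\tau}+k_2=3\av b,\qquad K=3\av{\tau_3(1-\tau_3)} .
\label{ident}
\end{equation}

\subsection{Equations of motion and gravitational radiation}

We add the post$^{2.5}$-Newtonian reaction force of Ref.~\cite{OK} to Hamilton's equations. This force is a smooth, rotationally invariant vector field of order $c^{-5}$. It acts on the orbit and conserves $\Cc$. On a wide circular orbit with angular velocity $\Omega$, the total angular momentum $J=L+\sum J_s$ decreases at the rate
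\begin{equation}
\Ff=\frac{32G}{5c^5}\mu^2r^4\Omega^5\Big[1+O\Big(\frac{I_0}{\mu r^2}\Big)\Big]>0 ,
\label{flux}
\end{equation}
where the correction depends smoothly on the axes.

We first omit $H_R$ and the reaction force; they are restored in \S3.3. A circular state is a critical point of $H$ at fixed $J$ and $\Cc$, with $\theta=0$ and constant $r$ and $a_i$. The second variation of $H$ in $\theta$ and in the momenta of $r$ and $a_i$ is positive and decoupled from the rest. It therefore suffices to study
\begin{multline}
E=\frac{(J-\sum J_s)^2}{2\mu r^2}-\frac{G\mu M_T}r
+\sum\Big[\frac{(\Cc+N)^2}{4P(1+\eta)}+\frac{N^2}{4P\eta}\\
+n(Pa_3)^{-1/n}+\Phi-\epsilon\big(Pf-\tfrac12a_3^2\big)\Big],
\label{energy}
\end{multline}
where $f=\frac12+\eta+3\sqrt{\eta(1+\eta)}$, so that $Pf=a_1^2-a_2^2/2$. Put
\[
\alpha=-\dot\phi_+,\quad \beta=\dot\phi_-,\quad S=P(\alpha^2+\beta^2),\quad W=\epsilon Pf'(\eta),\quad \Theta=-\epsilon Pf''(\eta).
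\]
The pressure is measured by $\Pi=(Pa_3)^{-1/n}$, which is a Lagrange multiplier for $n=0$. The equilibrium equations are
\begin{gather}
\beta=\alpha+2\Omega,\qquad \Cc=-2P\{\alpha+\eta(\alpha+\beta)\},\label{eqN}\\
\av\tau=P\alpha^2+\eta S+\Pi+\epsilon Pf,\qquad \Pi=\av{\tau_3}+\epsilon a_3^2,\label{eqP}\\
\av b=S+W,\label{eqeta}\\
\mu r^2\Omega^2=\frac{G\mu M_T}r+3\sum\epsilon\big(Pf-\tfrac12a_3^2\big).\label{eqr}
\end{gather}

Let $x=\delta\ln P$, $y=\delta\eta$, $z=\delta\ln a_3$, $\nu=\delta N$ and $\rho=\delta r/r$. We differentiate eq.~(\ref{energy}) twice and use eqs.~(\ref{second}), (\ref{ident}) and (\ref{eqN})--(\ref{eqr}). The second variation is
\begin{equation}
Q=\mu r^2\Omega^2\rho^2+\frac{4(\sum\nu)^2}{\mu r^2}+\sum Q_s,
\label{Qtot}
\end{equation}
\begin{align}
Q_s={}&\frac{(\nu-2P\beta y)^2}{2P\eta}+\frac{(\nu+2P\alpha y)^2}{2P(1+\eta)}+4\Omega\nu(2\rho-x)\nonumber\\
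&+(\Lambda-2\epsilon Pf)x^2+(S-3W+k_2)xy+(\Theta-3\av{b^2})y^2\nonumber\\
&+Kz^2+2z(k_1x-k_2y)+\Pi'(x+z)^2\nonumber\\
&+\epsilon a_3^2(3z^2+2xz-6\rho z+3\rho^2)\nonumber\\
&+6\rho(\epsilon Pfx+Wy)-6\epsilon Pf\rho^2,
\label{Qs}
\end{align}
where $\Pi'=(1/n-1)\Pi\ge0$. For $n=0$ the $\Pi'$ term is replaced by the constraint $x+z=0$.

%%%%%%%%%%%%%%%%%%%%3
\section{Results}

\subsection{Stability of the circular states}

We first show that the resonance cannot terminate a sequence of circular states in the following range.

\medskip\noindent{\bf (A)} {\it Let $0\le n\le1$. Suppose that a circular state satisfies
\begin{equation}
0<\Omega\le\frac\alpha4,\qquad \frac{a_2}{a_1}\ge\frac35,\qquad \mu r^2\ge100\sum I_0a_1a_2 ,
\label{range}
\end{equation}
the first two conditions holding for each affine star. Then it is a nondegenerate minimum of the energy at fixed $J$ and $\Cc$. The sequence through it continues smoothly, with decreasing $J$ and increasing $\Omega$, until one of the three bounds is attained.}
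\medskip

The conditions give $\alpha/\beta\ge2/3$, $h\le1/4$ and $\eta\le1/15$. Variation of $a_2$ alone yields
\[
\av{\tau_2-\tau_3}+\epsilon(a_2^2-a_3^2)=a_2(A\alpha^2-B\beta^2)>0 .
\]
Hence $a_3<a_2$ and $\tau_3\le\tau_2\le\tau$. Equation (\ref{eqr}) then gives $\epsilon\le\Omega^2$.

The integrals obey
\begin{equation}
\begin{gathered}
\Lambda\ge\av b,\qquad k_1\le\frac K3,\qquad k_1\le\frac\Lambda2,\qquad k_2\le\frac37\av b,\\
k_2^2\le\frac K2\av{b^2},\qquad \av{b^2}\le\frac{\av b}{2(1+\eta)} .
\end{gathered}
\label{ineq}
\end{equation}
The first follows from $b=2\{\tau_1(1-\tau_1)\tau_2(1-\tau_2)\}^{1/2}$. The second and the fourth follow from eq.~(\ref{ident}) and $\tau_3\le\tau$. For the third, use $2\tau_2=2\tau-(\tau_1-\tau_2)$ and $\tau_1-\tau_2\le2(1-\tau)$. The fifth is the Schwarz inequality $k_2^2\le\av{\tau\tau_3}\av{b^2\tau_3/\tau}$. The last follows from $(a_1^2+u)(a_2^2+u)\ge4A^2u$.

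For the tidal terms we have $f'=1+\frac32(h+1/h)$ and $-f''=\frac34(1/h-h)^3$. On $0<h\le1/4$, $f'$ decreases, while $f$, $f'/|f''|$ and $f'^2/|f''|$ increase. Their values at $h=1/4$ give
\begin{equation}
W\ge7\epsilon P,\qquad W\le0.19\,\Theta,\qquad W^2\le1.4\,\epsilon P\Theta,\qquad f\le\frac{41}{30}.
\label{tide}
\end{equation}

We now bound eq.~(\ref{Qs}). Drop the $\Pi'$ term, and minimize the third and fourth lines separately over $z$. By eq.~(\ref{ineq}), they are at least
\[
-\frac\Lambda6x^2+\frac{2k_1k_2}Kxy-\frac{\av{b^2}}2y^2
\qquad\text{and}\qquad \epsilon a_3^2\Big(2x\rho-\frac{x^2}3\Big).
\]
Since $Pf+a_3^2/3\le a_1^2\le5P/3$, the terms outside the first line now have the coefficients
\[
\begin{array}{ll}
x^2: & \text{at least }\frac56(S+W)-\frac{10}3\epsilon P\ge\frac56S,\\[2pt]
xy: & (1+\kappa)S-(3-\kappa)W,\quad 0\le\kappa\le\frac57,\\[2pt]
y^2: & \text{at least }\Theta-\frac74(S+W)/(1+\eta),\\[2pt]
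x\rho: & \text{between }0\text{ and }10\epsilon P,\\[2pt]
y\rho: & 6W,\\[2pt]
\rho^2: & \text{at least }-8.2\epsilon P,
\end{array}
\]
where $\kappa=k_2(1+2k_1/K)/\av b$. The minimum of the first line over $\nu$ is
\[
\frac{4S-8P\Omega^2}{1+2\eta}y^2+g\,y(2\rho-x)-\frac{8\eta(1+\eta)}{1+2\eta}P\Omega^2(2\rho-x)^2,
\]
with $g=8P\Omega(\beta+2\eta\Omega)/(1+2\eta)\le8P\Omega\beta$.

Let a hat denote division by $S$, and put $\omega^2=P\Omega^2/S$. From eq.~(\ref{range}),
\[
\omega^2\le\frac1{52},\qquad \hat g^2\le\frac{576}{13}\omega^2<1,\qquad \frac{8\eta(1+\eta)}{1+2\eta}<0.51 ,
\]
\[
\frac{4-8\omega^2}{1+2\eta}-\frac7{4(1+\eta)}\ge\frac{50}{13}\cdot\frac{15}{17}-\frac{105}{64}>1.75 .
\]
The total coefficient of $xy$ in $\hat Q_s$ is $(1+\kappa-\hat g)-(3-\kappa)\hat W$. This is a difference of two positive terms, so its square is at most $(12/7)^2+9\hat W^2$. Using eq.~(\ref{tide}) and $\epsilon\le\Omega^2$, we obtain
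\begin{multline*}
\hat Q_s\ge0.82x^2+\big(1.75+\tfrac23\hat\Theta\big)y^2-\big(\tfrac{144}{49}+9\hat W^2\big)^{1/2}|xy|\\
-(2\hat g+6\hat W)|y\rho|-12.1\omega^2|x\rho|-10.3\omega^2\rho^2 .
\end{multline*}
The $xy$ term is bounded in magnitude by $0.75x^2+(0.98+0.081\hat\Theta)y^2$. This leaves
\begin{equation}
\hat Q_s\ge0.07x^2+(0.77+0.58\hat\Theta)y^2-(2\hat g+6\hat W)|y\rho|-12.1\omega^2|x\rho|-10.3\omega^2\rho^2 .
\label{lower}
\end{equation}
Completing the remaining squares gives
\[
\hat Q_s\ge-\Big(\frac{\hat g^2}{0.77}+\frac{9\hat W^2}{0.58\hat\Theta}+\frac{12.1^2\omega^4}{0.28}+10.3\omega^2\Big)\rho^2
\ge-99.8\,\omega^2\rho^2 ,
\]
where the four terms contribute at most $57.6$, $21.8$, $10.1$ and $10.3$. Thus $Q_s\ge-99.8I_0P\Omega^2\rho^2$, and eq.~(\ref{Qtot}) is positive for $\rho\ne0$. For $\rho=0$, eq.~(\ref{lower}) gives positivity unless $x=y=0$. In that case eq.~(\ref{Qs}) is positive in $\nu$ and $z$. This proves the first assertion.

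The implicit function theorem continues the minimum in $J$, with $dE/dJ=\Omega$. The derivative $d^2E/dJ^2$ is the minimum of the second variation with $\delta J=1$. The trial variation $\rho=2/(\mu r^2\Omega)$, with the stars unchanged, gives
\begin{equation}
\frac{d\Omega}{dJ}\le-\frac3{\mu r^2}.
\label{mono}
\end{equation}

It remains to show that the variables stay in a compact set as $J$ decreases. In the range (\ref{range}), $\alpha$ and $\beta$ are of order $1/P$ by eq.~(\ref{eqN}), and $\av\tau$ is of order $P^{-1/2}$. Equation (\ref{eqP}) then bounds $P$ and $Pa_3$ from below. If $P\to\infty$, it gives $\av{\tau-\tau_3}=O(1/P)$, so the shape tends to a sphere. The volume then grows as $P^{3/2}$, which contradicts $\Pi\ge\av{\tau_3}$, or the constraint for $n=0$. The separation is bounded below by $\epsilon\le\Omega^2$, and above by $\mu\sqrt{GM_Tr}\le L\le J-\sum\Cc$. Finally, $W\le\av b$ keeps $\eta$ away from zero. This completes the proof of (A).

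\subsection{Tidal distortion}

Consider the initial spheroid, with eccentricity $e$, spin rate $\alpha_0$ and moment of inertia $I=2I_0P$. Equation (\ref{eqeta}) with $\epsilon=0$ fixes $\beta=\beta_0$. The f mode which runs against the spin has the pattern speed
\[
\sigma_0=\tfrac12(\beta_0-\alpha_0),
\]
and the linear resonance is at $\Omega=\sigma_0$. This speed falls to zero at the Dedekind bifurcation, $e=0.8127$ \cite{Cha69}. We assume $\sigma_0>0$.

At finite amplitude the free mode is a Riemann ellipsoid with the same $\Cc$. Its pattern speed is $\sigma=dE_s/dJ_s$, where $E_s$ is the energy of the isolated star. We define the effective moment of inertia $I_*$ by
\[
\sigma=\sigma_0+\Delta J/I_*+O(\Delta J^2).
\]
Thus $1/I_*$ is the minimum of $Q_s$ with $\epsilon=\rho=0$ and $2\nu=1$, in the limit $\eta\to0$. In this limit the first term of eq.~(\ref{Qs}) enforces $\nu=2P\beta_0y$, and $\Lambda=S=\av b$. Minimization over $x$ and $z$ gives
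\begin{equation}
\frac{I_*}I=\frac{8P\beta_0^2}q,
\label{Istar}
\end{equation}
\[
q=2P(\alpha_0+\beta_0)^2-3\av{b^2}
-\frac{Kk_3^2+2k_1k_2k_3+\av bk_2^2+\Pi'(k_2+k_3)^2}{\av bK-k_1^2+\Pi'(\av b+K-2k_1)},
\]
where $k_3=\frac12(\av b+k_2)-4P\beta_0\sigma_0$. The case $n=0$ is the limit $\Pi'\to\infty$.

All the quantities are elementary. The moments $m_j=P^{1/2}\av{\tau^j}$ equal $3\int_0^1s^{2j}(1-e^2s^2)^{-1/2}ds$, so that
\[
m_0=\frac{3\arcsin e}e,\qquad 2je^2m_j=(2j-1)m_{j-1}-3\sqrt{1-e^2}.
\]
We omit a common factor $P^{-1/2}$, which cancels in eq.~(\ref{Istar}). Then eqs.~(\ref{ident}), (\ref{eqP}) and (\ref{eqeta}) give
\begin{equation}
\begin{aligned}
\av b&=2(m_1-m_2), & \av{b^2}&=4(m_2-2m_3+m_4),\\
P\alpha_0^2&=3m_1-m_0, & P\beta_0^2&=\av b-P\alpha_0^2,\\
\Pi&=m_0-2m_1, & K&=6m_1-8m_2,\\
k_1&=\Pi-K/2, & k_2&=6m_1-18m_2+12m_3 .
\end{aligned}
\label{moments}
\end{equation}
For a non-rotating star,
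\[
\frac{I_0}{I_*}=\frac9{392}-\frac{3n}{20(3-n)},
\]
so the mode softens with amplitude if $n>45/113$. Counter-rotation reverses this. The derivation of eq.~(\ref{lower}) also holds for $\epsilon=\rho=0$ and $0\le\Omega\le\alpha/4$. Therefore $q\ge0.77\av b>0$ whenever $0\le\sigma_0\le\alpha_0/4$, and the mode stiffens. This leads to the capture.

\medskip\noindent{\bf (B)} {\it Fix the masses, the non-rotating radii and $0\le n\le1$. There is $\Omega_1>0$ with the following property. For every $0<\sigma_0<\Omega_1$, the sequence which starts from infinite separation passes through the resonance, and satisfies eq.~(\ref{range}) up to $\Omega=\Omega_1$. Along it,
\begin{equation}
\Delta J=I_*\max(\Omega-\sigma_0,0)+O(\Omega^{4/3}),
\label{law}
\end{equation}
uniformly in $\sigma_0$. For $\Omega\ge\sigma_0$ the distortion is given by $2I\beta_0h^2=\Delta J\,[1+O(\Omega)]$.}
\medskip

A second affine star is understood either to have a fixed $\sigma_0>0$ or to satisfy the same hypothesis. Since $\Omega_1$ does not depend on $\sigma_0$, the lock can last over an arbitrarily large ratio of frequencies.

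To prove (B), eliminate $\alpha$ and $\beta$ by eq.~(\ref{eqN}). For $\eta=\epsilon=0$, the initial spheroid solves eq.~(\ref{eqP}) for every $\Omega$. The Jacobian with respect to $(\ln P,\ln a_3)$ is the $(x,z)$ block of $Q_s$, which is positive by eq.~(\ref{ineq}). Hence $P$ and $a_3$ are smooth functions of $\eta$, $\Omega$, $\epsilon$ and $\epsilon f$. It follows that
\[
\av b-S=F(\eta,\Omega)+O(\epsilon),\qquad F(0,\Omega)=P\{\beta_0^2-(\alpha_0+2\Omega)^2\},
\]
with $F$ smooth.

Since $F(0,0)>0$, eq.~(\ref{eqeta}) multiplied by $h$ has a unique small solution at large $r$. It has $h>0$ and $h=O(\epsilon)$, while eq.~(\ref{eqr}) gives $\epsilon\simeq(M'/M_T)\Omega^2$. This starts the sequence inside the range (\ref{range}).

The zeros of $F$ form the free sequence, $\Omega=\sigma_0+2I\beta_0\eta/I_*+O(\eta^2)$, where we used $\Delta J=4P\beta\eta$. Also $\partial F/\partial\Omega=-4P\beta_0$ at $(0,\sigma_0)$. Dividing eq.~(\ref{eqeta}) by $F/(\sigma-\Omega)$, we find
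\begin{equation}
\sigma_0-\Omega+\frac{2I\beta_0}{I_*}h^2\,[1+O(h^2)]=\frac{3\epsilon}{8\beta_0h}\,[1+O(h+|\Omega-\sigma_0|)] .
\label{cubic}
\end{equation}
The constants are uniform near the bifurcation, where $I_*$ is positive and finite.

Choose a small $h_1$, and then $\Omega_1\ll h_1^2$. Equation (\ref{cubic}) has no solution with $h=h_1$ and $\Omega\le\Omega_1$. By continuity $h<h_1$ along the sequence, so $P$ and $\alpha$ remain near their initial values. The bounds (\ref{range}) are then strict, and (A) continues the sequence to $\Omega_1$.

For $\Omega\le\sigma_0$, eq.~(\ref{cubic}) gives $h^3=O(\epsilon)$, that is, $\Delta J=O(\Omega^{4/3})$. For $\Omega\ge\sigma_0$, it gives $\epsilon=O(h^3)$. Its right-hand side is then $O(\Omega^{4/3})$, and $h^2=O(\Omega)$. This proves eq.~(\ref{law}) and the formula for $h$.

We shall also need the slope. Let $\sigma_0\to0$ with $\Omega/\sigma_0$ in a compact subset of $(1,\infty)$. Divide eq.~(\ref{cubic}) by $\sigma_0$, and rescale $\Omega$ by $\sigma_0$ and $h$ by $\sigma_0^{1/2}$. The right-hand side and the error terms tend to zero with their derivatives. Hence $d\Delta J/d\Omega\to I_*$.

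\subsection{Orbital motions}

We next restore the post-Newtonian terms and the reaction force. The issue is whether the time-dependent solution follows the sequence, instead of leaving a free oscillation behind.

\medskip\noindent{\bf (C)} {\it Take a part $J_2\le J\le J_1$ of a sequence which satisfies eq.~(\ref{range}). Let $c$ be large, with the Newtonian parameters fixed. Every solution which starts at $J=J_1$ within a sufficiently small distance $d$ of the circular state stays within $O(d+c^{-2})$ of the sequence until $J=J_2$.}
\medskip

The proof is the standard energy argument near a slowly moving minimum \cite{AKN}. At fixed $J$ and $\Cc$, use the canonical variables $w$ consisting of the pairs $(r,p_r)$, $(2\theta,N)$, and the independent axes with their momenta. With $\lambda=c^{-5}$ and the constant symplectic matrix $\mathsf J$, the equations are
\[
\dot w=\mathsf J\nabla H+\lambda Y(w,J),\qquad \dot J=-\lambda Y_0(w,J),
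\]
where $Y$ and $Y_0$ are smooth and $Y_0>0$.

By (A), the minimum persists when $H_R$ is added. Its position $w_0(J)$ is shifted by $O(c^{-2})$, and it still has $\theta=0$. The Hessian there is invertible. We can therefore choose $Z=w_0+\lambda w_1+\lambda^2w_2$, order by order, so that
\[
\mathsf J\nabla H(Z,J)+\lambda Y(Z,J)+\lambda Y_0(Z,J)\,\frac{dZ}{dJ}=O(\lambda^3).
\]
Write $w=Z+X$, and define
\[
V=H(Z+X,J)-H(Z,J)-X\cdot\nabla H(Z,J).
\]
For small $X$, this function lies between two positive multiples of $|X|^2$. We have
\[
\dot X=\mathsf J\nabla_XV+O(\lambda|X|+\lambda^3),\qquad \frac{\partial V}{\partial J}=O(|X|^2).
\]
Since $\mathsf J$ is antisymmetric, $\dot V=O(\lambda|X|^2+\lambda^3|X|)$. The passage takes a time $O(1/\lambda)$, so Gronwall's inequality gives $|X|=O(|X(0)|+\lambda^2)$ throughout. This proves (C).

For solutions which start within $O(\lambda^2)$ of $Z$, the same estimate determines the lag angle. The torque on the star is exactly $\dot J_s=-6\epsilon I_0AB\sin2\theta$. At leading order in $1/c$, its left-hand side may be evaluated along the sequence.

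Now take the limit at the end of \S3.2, and put $v=(GM_T\Omega)^{1/3}/c$. Then $\dot J_s\simeq I_*\dot\Omega$, and eq.~(\ref{flux}) gives $\dot\Omega\simeq\frac{96}5(\mu/M_T)v^5\Omega^2$. The leading terms in the locked phase are
\begin{equation}
\theta\simeq-\frac{16}5\,\frac M{M_T}\,\frac{I_*}I\,\frac{v^5}h,\qquad
h^2\simeq\frac{I_*}I\,\frac{\Omega-\sigma_0}{2\beta_0}.
\label{lag}
\end{equation}
The bulge keeps pointing almost at the companion beyond the linear resonance.

\subsection{Gravitational wave forms}

The stellar quadrupole rotates with the orbit, so the quadrupole wave has a single phase $\Psi=2\phi$. By (C), its leading part as $c\to\infty$ and $d\to0$ is given by $d\Psi=-2\Omega\,dJ/\Ff$ along the sequence.

We compare it with a reference binary in which the star is frozen as the initial spheroid. This removes the usual effects of the spin and the spin-induced quadrupole. Let the two phases agree at $\Omega=\sigma_0/2$, and compare them at equal $\Omega$. For $\sigma_0\to0$ and bounded $\Omega/\sigma_0\ge1$, the difference is
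\begin{equation}
\delta\Psi=-\frac{15\,c^4I_*}{16\,G^2\mu^2M_T}\left[\frac1{v_0}-\frac1v+\frac{O(\sigma_0^{1/3})}{v_0}\right],
\label{phase}
\end{equation}
where $v_0$ is the value of $v$ at $\Omega=\sigma_0$. If both stars are locked, their contributions add.

To derive this, note that the axes differ from the reference by $O(h)$. At given $\Omega$, eqs.~(\ref{flux}) and (\ref{eqr}) show that $L$ and $\Ff$ differ by the relative amount $O(h\Omega^{4/3})$. Since $h=O(\Omega^{1/2})$, the difference $J-J_{\rm ref}$ is again given by eq.~(\ref{law}). We write
\[
\delta\Psi=-\int\frac{2\Omega}{\Ff_{\rm ref}}\,d(J-J_{\rm ref})-\int2\Omega\Big(\frac1\Ff-\frac1{\Ff_{\rm ref}}\Big)dJ .
\]
By eq.~(\ref{mono}), the second integral is $c^5O(\sigma_0^{1/6})$. In the first,
\[
\frac{2\Omega}{\Ff_{\rm ref}}=\frac{5c^5}{16\,G^{7/3}\mu^2M_T^{4/3}}\,\Omega^{-4/3}\,[1+O(\Omega^{4/3})].
\]
Integration by parts bounds the contribution of the $O(\Omega^{4/3})$ remainder in eq.~(\ref{law}) by $c^5O(1)$. The main term contains $I_*\int_{\sigma_0}^\Omega\Omega^{-4/3}d\Omega$, which gives eq.~(\ref{phase}).

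The point-mass phase is proportional to $v^{-5}$, so eq.~(\ref{phase}) is of second post-Newtonian order. It has the form for a synchronized star, with $I$ replaced by $I_*$. Viscosity is too weak to synchronize a neutron star \cite{BC92}, but the present effect needs no viscosity.

As an illustration of the leading terms, take two $1.4M_\odot$ stars. Let one have $I=1.5\times10^{45}$ g cm$^2$, $I_*=1.8I$, $\beta_0=6\times10^3$ s$^{-1}$ and a resonance at the wave frequency 100 Hz. At 200 Hz, eqs.~(\ref{lag}) and (\ref{phase}) give $h\simeq0.2$, $\theta\simeq-0.005$ and $\delta\Psi\simeq-50$ radians.

\subsection{Evolution of spin}

In the locked phase the spin increases linearly with the orbital frequency, with the slope $I_*$. Table 1 gives values of eq.~(\ref{Istar}). For rapid rotation, $I_*/I$ is close to 2 and almost independent of $n$.

\begin{table}[ht]
\centering
\begin{tabular}{ccc|ccc|c}
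\hline
 & & & \multicolumn{3}{c|}{$I_*/I$} & \\
$e$ & $T/|\Phi|$ & $\sigma_0/\alpha_0$ & $n=0$ & $n=0.5$ & $n=1$ & $\mu r^2/3I_*$\\
\hline
0      & 0     & $\infty$ & 21.8 & $-71.0$ & $-9.6$ & 0.09\\
0.4    & 0.023 & 1.13  & 3.73 & 4.00 & 4.46 & 0.88\\
0.5    & 0.038 & 0.73  & 3.06 & 3.15 & 3.29 & 1.3\\
0.6    & 0.059 & 0.45  & 2.56 & 2.58 & 2.61 & 2.3\\
0.7    & 0.088 & 0.23  & 2.15 & 2.15 & 2.15 & 5.1\\
0.75   & 0.107 & 0.13  & 1.95 & 1.95 & 1.96 & 11\\
0.8    & 0.131 & 0.026 & 1.74 & 1.76 & 1.79 & 85\\
0.8127 & 0.138 & 0     & 1.68 & 1.71 & 1.74 & $\infty$\\
\hline
\end{tabular}
\caption{The effective moment of inertia. $T$ is the rotational energy. The last column is for $n=0$ and a point companion of equal mass, with the Keplerian separation at $\Omega=\sigma_0$.}
\end{table}

At leading order the locked sequence has $dJ/d\Omega=I_*-\mu r^2/3$. We therefore expect the lock to require $\mu r^2>3I_*>0$. This is the counterpart of the known condition for a dissipative lock \cite{LY26}. The last column suggests a threshold near $T/|\Phi|=0.03$ for equal masses. This value is only an estimate, because the tide is not weak there.

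The snowplow model \cite{MWD26} moves the star through uniformly rotating states. Its slope is $dJ_s/d\sigma_0$ along the spheroids. From eq.~(\ref{moments}) with $n=0$, this slope is $2I$ at zero spin and $1.35I$ at the bifurcation. The true slopes are $21.8I$ and $1.68I$. They differ because an inviscid star keeps its circulation and stores the added angular momentum in the wave. The slope used for the relativistic star of Ref.~\cite{MWD26} corresponds to about $1.65I$. It is similar to our values for rapid rotation, although a Newtonian star cannot be expected to reproduce it closely.

%%%%%%%%%%%%%%%%%%%%4
\section{Discussion}

The lock has a classical origin. By Dedekind's theorem \cite{Cha69}, the exchange of spin and circulation maps the Dedekind ellipsoids to the Jacobi ellipsoids. The sign $I_*>0$ at the bifurcation expresses that the Jacobi sequence branches towards larger angular momentum. Gravitational radiation drives a secularly unstable star along Riemann ellipsoids of constant circulation \cite{LS95}. We have shown that the tide drives a secularly stable star along such a sequence, and that the orbit remains stable meanwhile. Slowly rotating stars fail the condition $\mu r^2>3I_*>0$, so calculations for them do not reveal the effect.

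The results have three limits. First, (A) is explicit, but the frequency $\Omega_1$ in (B) is not. The conditions (\ref{range}) are only sufficient, and the binaries simulated in Refs.~\cite{KKS25,MWD26} are too close to satisfy the last of them. We have not proved the lock for those parameters.

Second, (C) takes the radiation reaction to be weak before $\sigma_0$ is made small. The small lag angle in \S3.4 indicates that real binaries can be in this regime, but it is not an error bound.

Third, stability is proved among affine motions with the spin axis fixed. Elliptical flows can be unstable to other perturbations \cite{LL96,BBO16}, which may damp the wave and change the slope. The model also ignores mass shedding, which keeps uniformly rotating Newtonian polytropes with $n\gtrsim0.8$ below the bifurcation \cite{Jam64}. Relativistic hydrodynamics is needed to settle these points. Equations (\ref{law}), (\ref{lag}) and (\ref{phase}) give definite relations against which such calculations can be tested.

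\begin{thebibliography}{99}
\bibitem{GW17} B.~P. Abbott et al., Phys. Rev. Lett. {\bf 119} (2017), 161101.
\bibitem{FH08} \'E.~\'E. Flanagan and T. Hinderer, Phys. Rev. D {\bf 77} (2008), 021502.
\bibitem{LRS} D. Lai, F.~A. Rasio and S.~L. Shapiro, Astrophys. J. {\bf 420} (1994), 811; {\bf 423} (1994), 344.
\bibitem{OK} W. Ogawaguchi and Y. Kojima, {\it Evolution of Close Neutron Star Binaries}, Prog. Theor. Phys. {\bf 96} (1996), 901.
\bibitem{HL99} W.~C.~G. Ho and D. Lai, Mon. Not. R. Astron. Soc. {\bf 308} (1999), 153.
\bibitem{MYC20} S. Ma, H. Yu and Y. Chen, Phys. Rev. D {\bf 101} (2020), 123020.
\bibitem{YAW24} H. Yu, P. Arras and N.~N. Weinberg, Phys. Rev. D {\bf 110} (2024), 024039.
\bibitem{Yu23} H. Yu, N.~N. Weinberg, P. Arras, J. Kwon and T. Venumadhav, Mon. Not. R. Astron. Soc. {\bf 519} (2023), 4325.
\bibitem{KKS25} H.-J. Kuan, K. Kiuchi and M. Shibata, Phys. Rev. Lett. {\bf 135} (2025), 141403.
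\bibitem{MWD26} I. Markin, N. Williams and T. Dietrich, arXiv:2611.31172.
\bibitem{FF01} J. Fajans and L. Friedland, Am. J. Phys. {\bf 69} (2001), 1096.
\bibitem{KYV24} K.~J. Kwon, H. Yu and T. Venumadhav, arXiv:2410.03831.
\bibitem{Yu26} H. Yu et al., preprint on nonlinear hydrodynamics in spinning neutron stars (2026). Cited from memory and not verified; no result here depends on it.
\bibitem{CL85} B. Carter and J.-P. Luminet, Mon. Not. R. Astron. Soc. {\bf 212} (1985), 23.
\bibitem{Cha69} S. Chandrasekhar, {\it Ellipsoidal Figures of Equilibrium} (Yale University Press, 1969).
\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov and A.~I. Neishtadt, {\it Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, 2006).
\bibitem{BC92} L. Bildsten and C. Cutler, Astrophys. J. {\bf 400} (1992), 175.
\bibitem{LY26} I. Legred and N. Yunes, arXiv:2610.33314.
\bibitem{LS95} D. Lai and S.~L. Shapiro, Astrophys. J. {\bf 442} (1995), 259.
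\bibitem{LL96} N.~R. Lebovitz and A. Lifschitz, Astrophys. J. {\bf 458} (1996), 699.
\bibitem{BBO16} A.~J. Barker, H.~J. Braviner and G.~I. Ogilvie, Mon. Not. R. Astron. Soc. {\bf 459} (2016), 924.
\bibitem{Jam64} R.~A. James, Astrophys. J. {\bf 140} (1964), 552.
\end{thebibliography}

\end{document}
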